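\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\head}[1]{\vskip 10pt \noindent \textbf{#1:}}

\begin{document}

\title{Sharp asymptotics in the Bourgain--Lindenstrauss--Milman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The mean of $\|\sum_{i\le n}\eps_ix_iv_i\|$ over all signs is
equivalent, as a norm in $x$, to the mean over $(1+\xi)n$ random sign vectors.
This is due to Bourgain, Lindenstrauss and Milman for large $\xi$, and to
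Friedland and Sodin for all $\xi>0$.

\vspace{2mm}
\noindent We find the exact asymptotics, at both ends of the range of $\xi$, of
the best constants that serve all normed spaces when $n$ is large. As
$\xi\to\infty$ they are $1\pm(\kappa+o(1))\xi^{-1/2}$, where
$\kappa=\int_0^1(1-q^2)^{-1/4}dq$. As $\xi\to0$ the lower constant is
$(\sqrt\pi/4+o(1))\,\xi/\sqrt{\log(1/\xi)}$. We also give explicit constants for
every $\xi$.
\end{abstract}

\section{Introduction}

Fix non-zero vectors $v_1,\dots,v_n$ in a real normed space $(E,\|\cdot\|)$, and
let $\eps_i$, $\eps_{ij}$ be independent random signs. We compare
\[ \tn{x}=\E\,\Big\|\sum_{i=1}^n\eps_ix_iv_i\Big\| \qquad\text{with}\qquad
   \tn{x}_N=\frac1N\sum_{j=1}^N\Big\|\sum_{i=1}^n\eps_{ij}x_iv_i\Big\|~. \]
Throughout, $N=(1+\xi)n$ with $\xi>0$, $\rho=\sqrt{n/N}$, $g$ is a standard
Gaussian variable, and $\gamma=\E|g|=\sqrt{2/\pi}$. Define $\tau>0$ by
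$\E\min(g^2,\tau^2)=\rho^2$, and put
\[ c(\xi)=\frac{\E(|g|-\tau)_+}{\gamma}~,\qquad C(\xi)=1+\frac\rho\gamma~,\qquad
   \kappa=\int_0^1\frac{dq}{(1-q^2)^{1/4}}=1.198\ldots \]
As $\xi\to0$ we have $\xi\sim\E(g^2-\tau^2)_+\sim2\tau\,\E(|g|-\tau)_+$ and
$\tau^2\sim2\log(1/\xi)$, so
\begin{equation}\label{asym}
c(\xi)\sim\frac{\xi}{\gamma\sqrt{8\log(1/\xi)}}
   =\frac{\sqrt\pi}{4}\,\frac{\xi}{\sqrt{\log(1/\xi)}}~.
\end{equation}
Finally, let $s_*=\min_{|y|=1}\frac1N\sum_j|\sum_i\eps_{ij}y_i|$, where
$|\cdot|$ is the Euclidean norm.

\begin{thm*}
For every $\delta\in(0,1)$ there is $K$, depending only on $\delta$, with the
following properties. If $n\ge K$, then with probability at least $1-e^{-n/K}$
all $x\in\R^n$ with $\tn x=1$ satisfy
\begin{enumerate}
\item[\rm(a)] $c(\xi)-\delta\rho\le\tn x_N\le C(\xi)+\delta\rho$;
\item[\rm(b)] $1-(\kappa+\delta)\rho\le\tn x_N\le1+(\kappa+\delta)\rho$, provided
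that $\xi\ge K$;
\item[\rm(c)] $\tn x_N\ge\min\{1/K,\ (1-\delta)s_*/\gamma\}$.
\end{enumerate}
Conversely, let $E=\R$, $v_1=\dots=v_n=1$, and let $n\to\infty$ with
$N/n\to1+\xi$. Then, with probability tending to one,
\begin{enumerate}
\item[\rm(d)] if $\xi>K$, the maximum of $\tn x_N$ over $\tn x=1$ is at least
$1+(\kappa-\delta)\rho$, and the minimum is at most $1-(\kappa-\delta)\rho$;
\item[\rm(e)] if $0<\xi<1/K$, the minimum is at most $(1+\delta)c(\xi)$.
\end{enumerate}
\end{thm*}

By (b) and (d), the number of random sign vectors needed for relative error
$\epsilon$ in all normed spaces is $(\kappa^2+o(1))\,n/\epsilon^2$, as
$n\to\infty$ and then $\epsilon\to0$. By (a) and (e), the best lower constant
for small $\xi$ is asymptotically (\ref{asym}). For $N=2n$, part (a) gives the
constants $0.21$ and $1.89$. Part (c) is meant for $\xi$ that tends to zero with
$n$: it carries any scalar estimate over to all normed spaces.

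Bourgain, Lindenstrauss and Milman \cite{blm} proved the equivalence of the two
norms for large $\xi$. Friedland and Sodin \cite{fs} reached every $\xi>0$, with
a lower constant of order $\xi^2$ for small $\xi$. (The error $O(\xi^{-2})$
printed there for large $\xi$ should read $O(\xi^{-1/2})$, as (d) shows.) They
relied on Rudelson's scalar bound $s_*\ge c\xi^2$ \cite{r}, which followed
\cite{lprtv}; the optimal order of the least singular value was later found by
Rudelson and Vershynin \cite{rv}. For $E=\R$ and Gaussian variables in place of
signs, the constants in (a) can be read off from the Wasserstein bound of
Montanari and Zhou \cite{mz}.

We first reduce the problem, for an arbitrary space, to a seminorm of boundedly
many signs and Gaussian variables. This step is akin to the junta theorems of
Friedgut \cite{fr} for Boolean functions and of De, Nadimpalli, O'Donnell and
Servedio \cite{dnos} for a single norm on Gaussian space. We then apply Gordon's
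inequality \cite{g} for (a), and the Crisanti--Sommers formula for spherical
spin glasses, in the form of Bates and Sohn \cite{bs}, for (b). In both cases we
show that the resulting bound is worst for the absolute value on the line.

\begin{rmk*}
We do not determine the best constants for a fixed $\xi$; those in (a) are not
optimal for large $\xi$, since $\kappa<1/\gamma=1.253\ldots$ In the scalar
Gaussian case this is a ground state problem for a spherical perceptron; see
\cite{oa,cm} for the free energy of such models.
\end{rmk*}

\section{Proof of Theorem}

Vectors are multiplied coordinatewise, and $C,C_0,C_1,c_1$ are positive
universal constants. Write
\[ f(x)=\Big\|\sum x_iv_i\Big\|=\max_{t\in T}\langle x,t\rangle~,\qquad
   \sigma(x)=\max_{t\in T}|xt|=\max_{|u|\le1}f(xu)~, \]
where $T=\{(\varphi(v_i))_i:\|\varphi\|^*\le1\}$. By Khinchin's inequality,
$\sigma(x)\le2\tn x$, and by Kahane's inequality the subgaussian norm
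$\|f(x\eps)\|_{\psi_2}$ is at most $C\tn x$. We shall also use the following
case of Dudley's entropy bound (see \cite{lt} for all three facts). Let $(Y_x)$
be indexed by a subset of the ball of radius $2$ in an $n$-dimensional normed
space, with $\|Y_x-Y_{x'}\|_{\psi_2}\le\|x-x'\|$. Then, for $0<\theta\le1$,
\begin{equation}\label{dud}
\sup_{\|x-x'\|\le\theta}|Y_x-Y_{x'}|\le C\sqrt{\theta n}~,
\end{equation}
both in expectation and with probability at least $1-2e^{-n}$.

A {\em model} is a seminorm $H$ on $\R^d\times\R^r$, $d,r\ge0$. Let $\omega$ be
uniform on $\{\pm1\}^d$, and let $Z\in\R^r$, $G\in\R^n$ be standard Gaussian
vectors independent of $\omega$. Put
\[ m=\E H(\omega,Z)~,\qquad \bar m=\E H(0,Z)~,\qquad a=\max_{|z|\le1}H(0,z)~. \]
Then $\gamma a\le\bar m\le m$ and $\|H(\omega,Z)\|_{\psi_2}\le Cm$. Given
disjoint non-empty {\em blocks} $I_1,\dots,I_r\subset\{1,\dots,n\}$, let $\cS$
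be the set of all $y=(y_1,\dots,y_r)$ in which $y_b$ is a Euclidean unit vector
supported in $I_b$. Define
\[ X^H_y=H\big(\omega,\langle G,y_1\rangle,\dots,\langle G,y_r\rangle\big)-m~,
   \qquad y\in\cS~, \]
and let $\Gamma^H$ be the centred Gaussian process with the same covariance.

\head{Comparison of processes} For a centred process $X=(X_u)$ with independent
copies $X^{(j)}$, denote
\[ \cM(X)=\frac1{\sqrt{nN}}\sup_u\sum_{j=1}^NX_u^{(j)}~. \]
Two processes on the same index set are {\em $(k,\eta)$-close} if, for any
indices $u_1,\dots,u_k$, there is a coupling with
$\E\max_l|X_{u_l}-X'_{u_l}|\le\eta$. The first claim uses Lindeberg's
replacement method with a smoothed maximum (cf.\ \cite{ch}).

\begin{clm}\label{comp}
For any $B\ge1$ and $\alpha\in(0,1]$ there are $k,\eta,K$ with the following
property. Let $X,X'$ be centred processes on a set of at most $e^{Bn}$ points,
all of whose variables have $\psi_2$-norm at most $B$. Suppose either that they
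are $(k,\eta)$-close, or that they have the same covariance and $N\ge Kn$. Then
\[ \E e^{\pm\alpha n\cM(X)}\le e^{\alpha^2n}\,\E e^{\pm\alpha n\cM(X')}~. \]
\end{clm}

\begin{proof}
Let $\lambda=1+4B/\alpha$, $\beta=\lambda\rho$ and $p=\pm\alpha/\lambda$. Up to a
factor $e^{\alpha^2n/4}$, the variable $e^{\pm\alpha n\cM(X)}$ equals
$(\sum_u\exp(\beta\sum_jX_u^{(j)}))^p$. Replace the $N$ copies of $X$ by copies
of $X'$ one at a time, conditioning on the others. Since $N\beta^2=\lambda^2n$,
it suffices to prove that
\begin{equation}\label{step}
\Lambda_X(\beta)\le e^{\alpha^2\beta^2/(2\lambda^2)}\Lambda_{X'}(\beta)
\quad(0\le\beta\le\lambda)~,\qquad
\Lambda_X(\beta)=\E\langle e^{\beta X}\rangle^p~,
\end{equation}
where $\langle\cdot\rangle$ is the average with respect to an arbitrary
probability measure on the index set.

By Jensen's inequality, every moment of $\langle e^{\beta X}\rangle^{-1}$ and of
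$\langle|X|^le^{\beta X}\rangle$, $0\le l\le3$, is bounded in terms of $B$ and
$\alpha$. Hence so are $1/\Lambda_X$ and $|\Lambda_X'''|$. Also,
\[ \Lambda_X(0)=1~,\quad\Lambda_X'(0)=0~,\quad
   \Lambda_X''(0)=p\,\E\langle X^2\rangle+p(p-1)\,\E\langle X\rangle^2~. \]
The covariances of $X$ and $X'$ are equal or (for $k\ge2$) differ by
$O(\sqrt\eta)$. For small $\eta$, Taylor's formula therefore gives (\ref{step})
when $\beta\le\beta_0(B,\alpha)$. This settles the second case, with
$K=\lambda^2/\beta_0^2$.

For $\beta\ge\beta_0$, replace the measure by the empirical measure of $k$
independent samples from it. By the same moment bounds, this changes $\Lambda_X$
and $\Lambda_{X'}$, on average over the sample, by $O(k^{-1/2})$. For a measure
with $k$ atoms, the coupling and H\"older's inequality give
$|\Lambda_X-\Lambda_{X'}|=O(\sqrt\eta)$. So (\ref{step}) holds if $k$ is large
and $\eta$ is small.
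\end{proof}

Let $H$ be a model with $m\le2$, and let $X'$ be $\pm X^H$ or $\Gamma^H$,
restricted to any subset of $\cS$. Then
\begin{equation}\label{subg}
\E\exp\{tn(\cM(X')-\E\cM(X'))\}\le e^{C_1t^2n}~,\qquad t\in\R~.
\end{equation}
For $\Gamma^H$ this is Gaussian concentration. For $\pm X^H$, the variable
$\cM(X')$ is $(a/\sqrt n)$-Lipschitz in the Gaussian matrix. After that matrix
is integrated out, the martingale differences with respect to the $\omega^{(j)}$
are bounded by the subgaussian variables $(H(\omega^{(j)},0)+m)/\sqrt{nN}$.

Take $\alpha=\delta/(2C_1+4)$. If $X$ is linked to such an $X'$ by one or two
applications of Claim~\ref{comp}, then (\ref{subg}) and Markov's inequality give
\begin{equation}\label{tail}
\P\{|\cM(X)-\E\cM(X')|>\delta\}\le2e^{-c_1\delta^2n}~.
\end{equation}

\head{Reduction to models} We need the Sudakov minoration for signs (see
\cite[Chapter 4]{lt}; it is also immediate from the theorem of Bednorz and
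Lata{\l}a \cite{bl} and the Gaussian minoration).

\begin{thm*}[Talagrand]
If $\E\max_{t\in T}\langle\eps,t\rangle\le L$ and $\beta>0$, then $T$ is covered
by at most $\exp(C_0L^2/\beta^2)$ translates of $C_0LB_1^n+\beta B_2^n$ with
centres in $T$.
\end{thm*}

\begin{clm}\label{reg}
For any $L\ge1$, $k$ and $\eta$ there are a finite family $\cH$ of models and a
number $R$, independent of $n$, $E$ and the $v_i$, with the following property.
If $w_i>0$ and $\tn w\le L$, then $\{x: w_i/L\le|x_i|\le w_i\ \forall i\}$ splits
into at most $(n+1)^R$ classes. For each class there are a model $H\in\cH$,
blocks, and a map $x\mapsto y(x)\in\cS$ such that, on this class,
\[ |m-\tn x|\le\eta~,\qquad a\le\sigma(x)+\eta~, \]
and the processes $f(x\eps)-\tn x$ and $X^H_{y(x)}$ are $(k,\eta)$-close.
\end{clm}

\begin{proof}
Rescaling the $v_i$, assume that all $w_i=1$; then $T\subset2LB_2^n$. We choose
first a small $\beta$ and then a small $\mu$. The symbol $o(1)$ refers to
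$\mu\to0$ with $L,k,\beta$ fixed, and is uniform in $n$, $f$ and $x$.

\vspace{2mm}\noindent{\em Step 1: the blocks.} Let $t^1,\dots,t^P$ be the centres
of the covering above. Put $\mathbf t_i=(t^1_i,\dots,t^P_i)$ and
$h_i=|\mathbf t_i|$, so that $|h|\le2L\sqrt P$. The set $J_0=\{i:h_i>\mu\}$ has
at most $4L^2P/\mu^2$ elements. Divide $S^{P-1}$ into at most $r_0=r_0(L,\beta)$
pieces of diameter at most $\beta/(2L\sqrt P)$, and group the indices with
$0<h_i\le\mu$ by the piece containing $\mathbf t_i/h_i$. Let $I_1,\dots,I_r$ be
the groups for which $|h\one_{I_b}|\ge\beta/\sqrt{r_0}$. Replacing
$\mathbf t_i/h_i$ by a fixed point of its piece moves each $t^l$ by at most
$\beta$, and so does the deletion of the remaining groups. Hence
\begin{equation}\label{dec}
T\subset\R^{J_0}+\operatorname{span}\{h\one_{I_b}\}+C_0LB_1^n+3\beta B_2^n~.
\end{equation}

Fix $x$ with $1/L\le|x_i|\le1$ and let $y_b=xh\one_{I_b}/|xh\one_{I_b}|$. Then
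$\|y_b\|_\infty=o(1)$. Let $\Pi$ be the orthogonal projection onto
$\{y_1,\dots,y_r\}^\perp$, and put
\[ \Phi_z(u)=f\Big(x\Big(\Pi u+\sum_bz_by_b\Big)\Big)~,\qquad z\in\R^r,\ u\in\R^n~. \]
This is a seminorm in $(z,u)$, and it is $2L$-Lipschitz. It equals $f(xu)$ when
$z_b=\langle u,y_b\rangle$ for all $b$. In particular,
$\E\Phi_0(\eps)\le L+2L\sqrt r$.

\vspace{2mm}\noindent{\em Step 2: few signs matter.} Fix a finite set
$\cZ\subset\R^r$, depending only on $r$ and $\beta$, with
$\E\operatorname{dist}(Z,\cZ)\le\beta$. Let $z\in\cZ$. At each sign vector
$\eps$, the function $\Phi_z$ has a subgradient $\psi(\eps)=\Pi(xt)$ with
$t\in T$. Since $|u-\Pi u|\le\|u\|_1\max_b\|y_b\|_\infty$, it follows from
(\ref{dec}) that, for small $\mu$,
\[ \psi=\psi'+\psi''\ \text{ outside }J_0~,\qquad
   \|\psi'\|_1\le C_0L~,\quad|\psi''|\le4\beta~. \]
Let $p_i=\E|\psi_i'|/(C_0L)$, so that $\sum p_i\le1$. Let $J$ consist of $J_0$
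and of all $i$ such that $p_i>e^{-1/\beta^2}$ for some $z\in\cZ$. The size of
$J\setminus J_0$ is bounded independently of $\mu$, whence
$\|y_b\one_J\|_1=o(1)$.

Let $\eps^i$ be $\eps$ with the $i$-th sign reversed. By convexity, the discrete
derivative $D_i\Phi_z=\eps_i(\Phi_z(\eps)-\Phi_z(\eps^i))/2$ satisfies
$|D_i\Phi_z|\le|\psi_i(\eps)|+|\psi_i(\eps^i)|$. The Bonami--Beckner inequality
$\sum_Ss^{\#S}\widehat F(S)^2\le\|F\|_{L_{1+s}}^2$ for Walsh coefficients
($0\le s\le1$) yields
\begin{align*}
\E\big(\Phi_z-\E[\Phi_z|\eps_J]\big)^2
 &\le\sum_{i\notin J}\sum_{S\ni i}\frac{\widehat\Phi_z(S)^2}{\#S}
  \le\sum_{i\notin J}\int_0^1\|D_i\Phi_z\|_{L_{1+s}}^2\,ds\\
 &\le8\sum_{i\notin J}\int_0^1(C_0L)^2p_i^{2/(1+s)}\,ds+8(4\beta)^2
  \le(CL\beta)^2~,
\end{align*}
where we used $p_i^{2/(1+s)}\le p_ie^{-(1-s)/(2\beta^2)}$. Define a model on
$(\R\times\R^J)\times\R^r$ by
\[ H_x(\omega_0,\omega_J,z)=\E\,\Phi_z(\omega_J+\omega_0\eps_{J^c})~. \]
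Then $H_x(\pm1,\eps_J,z)=\E[\Phi_z|\eps_J]$. Thus
$U_z=|\Phi_z(\eps)-H_x(1,\eps_J,z)|$ satisfies $\E U_z\le CL\beta$ for $z\in\cZ$.

\vspace{2mm}\noindent{\em Step 3: asymptotic independence.} Let
$\zeta=(\langle\eps_{J^c},y_b\rangle)_{b\le r}$, so that
$f(x\eps)=\Phi_\zeta(\eps)+o(1)$. We wish to substitute $\zeta$ for $z$.

Fix $\lambda\in\R^r$, put $y=\sum\lambda_by_b$, and let $\widetilde\E$ be the
expectation under the law of $\eps$ tilted by $e^{\langle\lambda,\zeta\rangle}$.
The signs remain independent, with means $\bar\eps_i=\tanh y_i$ for $i\notin J$
and $\bar\eps_i=0$ for $i\in J$. We have $\theta:=\|\bar\eps\|_\infty=o(1)$ and,
since $\Pi y=0$,
\[ \Phi_0(\bar\eps)=\Phi_0(\bar\eps-y)\le2L|\bar\eps-y|=o(1)~. \]
Condition on $\eps_J$, and let $F$ be a convex function on $\R^{J^c}$ with
$|F(u)-F(u')|\le\Phi_0(u-u')$. Among centred laws on an interval, the one
carried by the endpoints is the largest in the convex order. Applying this to
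each coordinate, we get
\[ \E F((1-\theta)\eps_{J^c})\le\widetilde\E F(\eps_{J^c}-\bar\eps)
   \le\E F((1+\theta)\eps_{J^c})~. \]
Therefore $|\widetilde\E F-\E F|\le\theta\,\E\Phi_0(\eps)+\Phi_0(\bar\eps)=o(1)$.
Since $|s|=2s_+-s$, the function $U_z$ is of the form $2F_1-F_2$ with $F_1,F_2$
as above. Consequently
\[ \E\,U_ze^{\langle\lambda,\zeta\rangle}=e^{|\lambda|^2/2}\,\E U_z+o(1)
   \qquad\text{for every fixed }\lambda~. \]
Apply the continuity theorem for Laplace transforms along any sequence of
instances in which $\mu\to0$ and $\E U_z$ converges. It shows that
$\E\,U_z\one_{\{\zeta\in Q\}}=\P\{Z\in Q\}\,\E U_z+o(1)$ for every polyhedron
$Q$. Take for $Q$ the Voronoi cell of $z\in\cZ$, and sum over $z$. As $U_z$ is
$4L$-Lipschitz in $z$, we obtain
\begin{equation}\label{appr}
\E\,|f(x\eps)-H_x(1,\eps_J,\zeta)|\le CL\beta+o(1)~.
\end{equation}

\vspace{2mm}\noindent{\em Step 4: the classes.} The seminorms $H_x$ are bounded
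by $CL(1+\sqrt{r_0})|\cdot|$, and the dimension $D$ of their domain is bounded
in terms of $L,\beta,\mu$. By compactness there is a finite family $\cH$,
depending only on these parameters, such that each $H_x$ satisfies
$|H_x-H|\le\beta|\cdot|/\sqrt D$ for some $H\in\cH$. Classify $x$ by the pair
$(J,H)$; there are at most $(n+1)^R$ pairs. Since $H_x(0,0,z)\le\sigma(x)|z|$,
we have $a\le\sigma(x)+\beta$.

Take $k$ points of one class. Their vectors $\zeta$ are independent of $\eps_J$,
and have coefficients that are uniformly $o(1)$. By the central limit theorem
they can be jointly coupled with the vectors $(\langle G,y_b\rangle)_b$,
independently of $\eps_J$, with $L_1$-error $o(1)$. By (\ref{appr}), the
processes $f(x\eps)$ and $m+X^H_{y(x)}$ are $(k,CkL\beta+o(1))$-close, and their
means differ by no more than this error. The claim follows for small $\beta$
and $\mu$.
\end{proof}

\begin{clm}\label{red}
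For every $\delta\in(0,1)$ there are a finite family $\cH$ of models and a number
$K$ such that, for $n\ge K$, the following holds with probability at least
$1-e^{-n/K}$. For every $x$ with $\tn x=1$ there are $H\in\cH$ and blocks such
that $|m-1|\le\delta$, $a\le\sigma(x)+\delta$, and
\begin{align}
\pm(\tn x_N-1)&\le\rho\,\big(\E\cM(\pm X^H)+2\delta\big)~,\label{r1}\\
\big|\,\tn x_N-1\big|&\le\rho\,\big(n^{-1/2}\,\E\sup\Gamma^H+2\delta\big)
   \qquad\text{if }N\ge Kn~.\label{r2}
\end{align}
\end{clm}

\begin{proof}
We use Lozanovskii's normalisation. Rescale the $v_i$ so that $\prod|x_i|$
attains its maximum on the unit ball of $\tn\cdot$ at $\one=(1,\dots,1)$.
Differentiating at this point, we get $\|x\|_1\le n\tn x$ for all $x$.

Take a $\theta$-net of at most $(3/\theta)^n$ points on the unit sphere of
$\tn\cdot$, and move each coordinate of each point away from zero by $\theta$.
The resulting set $\cN$ approximates the sphere within $2\theta$, and its points
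satisfy $|x_i|\ge\theta$ and $1\le\tn x\le1+\theta$. Apply (\ref{dud}) to a
constant multiple of $\sqrt N(\tn x_N-\tn x)$. For small $\theta=\theta(\delta)$,
with probability at least $1-2e^{-n}$, the passage to $\cN$ changes
$\tn x_N-\tn x$ by at most $\delta\rho$. It changes $\sigma(x)$ by at most
$4\theta$.

To $x\in\cN$ attach the vector $w$ with $w_i=L(1+\lfloor|x_i|/L\rfloor)$. Since
$\|x\|_1\le2n$, there are at most
$\binom{n+\lfloor2n/L\rfloor}{n}\le e^{c_1\delta^2n/2}$ such vectors if
$L=L(\delta)$ is large. Moreover, $\tn w\le L+2$ and
$\theta w_i/(L+2)\le|x_i|\le w_i$. Apply Claim~\ref{reg} with $(L+2)/\theta$ in
place of $L$, and with $k$ and $\eta\le\delta/2$ as required by Claim~\ref{comp}
for $B=C+\log(3/\theta)$. Then $\cN$ splits into at most
$(n+1)^Re^{c_1\delta^2n/2}$ classes.

On each class, (\ref{tail}) holds for $X_x=\pm(f(x\eps)-\tn x)$ and
$X'_x=\pm X^H_{y(x)}$. If $N\ge Kn$, it also holds for $X'_x=\Gamma^H_{y(x)}$.
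Note that $\rho\cM(X)$ is the maximum of $\pm(\tn x_N-\tn x)$ over the class, and
that $\E\cM(\Gamma^H)=n^{-1/2}\,\E\sup\Gamma^H$. A union bound over the classes
completes the proof.
\end{proof}

\head{Upper bound} We recall the Gaussian comparison theorem.

\begin{thm*}[Slepian; Gordon \cite{g}]
Let $A_{u,v}$ and $B_{u,v}$ be continuous centred Gaussian processes on a
product of compact sets. Suppose that
$\E A_{u,v}A_{u',v'}\ge\E B_{u,v}B_{u',v'}$, with equality when $u=u'$. Then,
for every continuous non-random function $F$,
\begin{align*}
\E\max_u\max_v(A+F)&\le\E\max_u\max_v(B+F)~,\\
\E\min_u\max_v(A+F)&\ge\E\min_u\max_v(B+F)~.
\end{align*}
\end{thm*}

For a model $H$, let $T_H$ be the set of linear functionals $\varphi$ with
$|\varphi|\le H$. Let $t(\varphi)\in\R^r$ be the second component of $\varphi$,
so that $\max_{T_H}|t(\varphi)|=a$. We say that $\varphi\in T_H$ {\em norms} a
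vector $v$ if $\varphi(v)=H(v)$. Put $V=(\omega,Z)$ and
\[ \ell_\rho(H)=\sup\Big\{\E\,\varphi(V)-\rho\big(\E|t(\varphi)|^2\big)^{1/2}\Big\}~, \]
where the supremum is over all $\varphi\in T_H$ that depend measurably on $V$.

\begin{clm}\label{gor}
For any blocks,
\[ \E\cM(X^H)\le a+a\sqrt{r/n}~,\qquad
   \E\cM(-X^H)\le\frac{m-\ell_\rho(H)}{\rho}+a\sqrt{r/n}~. \]
\end{clm}

\begin{proof}
Let $\mathbf G$ be the matrix with rows $G^{(j)}$, and let $g_1,\dots,g_r$ be
further independent standard Gaussian variables. For
$\varphi=(\varphi_1,\dots,\varphi_N)\in T_H^N$ put
$\theta_b=(t(\varphi_j)_b)_{j\le N}\in\R^N$, and let
\begin{align*}
A_{y,\varphi}&=\sum_b\big(\langle\theta_b,\mathbf Gy_b\rangle+g_b|\theta_b|\big)~,\qquad
F_\varphi=\sum_j\varphi_j(\omega^{(j)},0)~,\\
B_{y,\varphi}&=\sum_j\langle t(\varphi_j),Z^{(j)}\rangle
   +\sum_b|\theta_b|\langle G,y_b\rangle~.
\end{align*}
The difference of the covariances is
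$\sum_b(|\theta_b||\theta_b'|-\langle\theta_b,\theta_b'\rangle)
(1-\langle y_b,y_b'\rangle)$. It is non-negative and vanishes for $y=y'$, so the
theorem applies conditionally on the $\omega^{(j)}$.

Without the terms $g_b|\theta_b|$, whose effect is at most $a\sqrt{rN}$ in
expectation, $\max_\varphi(A+F)$ is the sum of $N$ copies of $m+X^H_y$. On the
other hand,
\[ \Big|B+F-\sum_j\varphi_j(V^{(j)})\Big|
   \le|G|\Big(\sum_j|t(\varphi_j)|^2\Big)^{1/2}~. \]
Hence $\E\max\max(B+F)\le Nm+a\sqrt{nN}$. Letting $\varphi_j$ be a fixed function
of $V^{(j)}$, we also get $\E\min\max(B+F)\ge N\ell_\rho(H)$.
\end{proof}

The upper bound in (a) follows from (\ref{r1}), applied with a smaller $\delta$:
indeed $a\le m/\gamma$, and $r$ is bounded on the finite family $\cH$.

\head{Lower bound} The next inequality is an equality for $H(z)=|z|$.

\begin{clm}\label{ext}
Every model satisfies $\ell_\rho(H)\ge c(\xi)\,m$.
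\end{clm}

\begin{proof}
Write $c=c(\xi)$. The case $a=0$ is trivial. After scaling $H$ and rotating
$\R^r$, we may assume that $a=1$ and that $t(\varphi_0)=e_1$ for some
$\varphi_0\in T_H$. Then $H(0,e_1)=1$.

\vspace{2mm}\noindent{\em Case 1: $m\ge1$.} The variable
$Y=\min(|g|,\tau)/(1-c)$ has mean $\gamma$. As functions of $|g|$, the
difference $|g|-Y$ changes sign once, from minus to plus, and the sum $|g|+Y$
increases. Hence $\E(g^2-Y^2)\ge0$, that is, $\rho\le1-c$. A functional norming
$V$ now gives $\ell_\rho(H)\ge m-\rho\ge cm$.

\vspace{2mm}
From now on $m<1$, so $M=m/\gamma$ satisfies $1\le M^2<\pi/2$. For
$t=t(\varphi)$, $\varphi\in T_H$,
\[ m\ge\E\max(|Z_1|,|\langle t,Z\rangle|)=\frac\gamma2\big(|t+e_1|+|t-e_1|\big)~. \]
Thus $t$ lies in the ellipsoid with foci $\pm e_1$ and major semi-axis $M$:
\begin{equation}\label{ell}
|t|^2\le M^2-1+t_1^2/M^2~.
\end{equation}
Let $\chi(u)=\max(-1,\min(1,u/\tau))$ and $\Psi(u)=u\chi(u)-\tau\chi(u)^2/2$, so
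that $\Psi'=\chi$. Put
\[ p=\E\chi(g)^2=\frac{\rho^2}{\tau^2}~,\qquad
   \beta=c+\frac{\tau p}{\gamma}=\frac{\E g\chi(g)}{\gamma}
        =\frac{\P\{|g|\le\tau\}}{\gamma\tau}\le1~. \]
Then
\begin{equation}\label{one}
\E\Psi(g-w)+\tau p/2\ge\beta\,\E|g-w|~,\qquad w\in\R~.
\end{equation}
Indeed, both sides are even in $w$ and they agree at zero. Their second
derivatives are $\P\{|g-w|\le\tau\}/\tau$ and
$e^{-w^2/2}\,\P\{|g|\le\tau\}/\tau$, and the first is the larger one because
$\cosh\ge1$. Both $p$ and $c$ decrease with $\tau$, and at $\tau=3/4$ they equal
$0.622\ldots$ and $0.328\ldots$ respectively.

\vspace{2mm}\noindent{\em Case 2: $\tau\le3/4$.} Here
$p>\pi/(\pi+2)\ge M^2/(M^2+1)$. The function $h(u)=H(\omega,u,Z_2,\dots,Z_r)$ is
convex, has slopes $\pm1$ at $\pm\infty$, and satisfies $h(u)+h(-u)\ge2|u|$.
Therefore
\[ h(u)=h_0+\int|u-w|\,d\mu(w)~, \]
where $h_0\ge0$ and the probability measure $\mu=h''/2$ are independent of $Z_1$.
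Let $\varphi^u$ norm $(\omega,u,Z_2,\dots,Z_r)$, and let $\varphi$ be the average
of $\varphi^u$ over $|u-Z_1|\le\tau$. For almost every $u$ we have
$t(\varphi^u)_1=h'(u)$ and $\varphi^u(V)=h(u)+(Z_1-u)h'(u)$. Hence
\[ t(\varphi)_1=\int\chi(Z_1-w)\,d\mu~,\qquad
   \varphi(V)=h_0+\int(Z_1-w)\chi(Z_1-w)\,d\mu~. \]
Put $p'=\E\int\chi(Z_1-w)^2d\mu$. Since $|g-w|$ stochastically dominates $|g|$,
we have $p'\ge p$. By (\ref{one}),
\[ \E\,\varphi(V)\ge\beta m+\tau(p'-p)/2~. \]
By (\ref{ell}) and the lower bound on $p$,
\[ \E|t(\varphi)|^2\le M^2-1+p'/M^2\le pM^2+(p'-p)~, \]
so $\rho(\E|t(\varphi)|^2)^{1/2}\le\tau pM+\tau(p'-p)/2$. Thus
$\ell_\rho(H)\ge\beta m-\tau pM=cm$.

\vspace{2mm}\noindent{\em Case 3: $\tau>3/4$.} Here $c<1/3$. Let $a_\perp$ be the
largest length of the projection of $t(\varphi)$, $\varphi\in T_H$, onto
$e_1^\perp$. By (\ref{ell}), $a_\perp\le\sqrt{\pi/2-1}<4\gamma^2/3$. Also
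$c\tau\le1/(4\gamma)$, because $\tau(|g|-\tau)_+\le g^2/4$. Put
$U=\varphi_0(V)=Z_1+\varphi_0(\omega,0)$ and $W=V-U\cdot(0,e_1)$. Given
$\omega$, the variables $U$ and $W$ are independent, and
\begin{equation}\label{perp}
\E[H(W)\,|\,\omega]\ge\gamma a_\perp\ge3c\tau a_\perp^2~.
\end{equation}
Let $\varphi_1$ norm $V$, let $\varphi_2$ norm $W$, and define
\[ \lambda=|\chi(U)|~,\qquad\eta=\tfrac32(c-\lambda)_+~,\qquad
   \varphi=\lambda\varphi_1+\eta\big(\varphi_2-t(\varphi_2)_1\,\varphi_0\big)~. \]
Since $\lambda+2\eta\le1$, we have $\varphi\in T_H$. Moreover,
$\varphi(V)=\lambda H(V)+\eta H(W)$ and
\[ |t(\varphi)|^2\le\lambda^2+(2\lambda\eta+\eta^2)a_\perp^2
   \le\lambda^2+2c\eta a_\perp^2~. \]
From $|U|\le H(V)\le|U|+H(W)$ we get
$(\lambda-c)H(V)\ge(\lambda-c)|U|-\frac23\eta H(W)$. Consequently
\[ \varphi(V)-cH(V)-\frac\tau2|t(\varphi)|^2
   \ge\Psi(U)-c|U|+\eta\Big(\frac{H(W)}3-c\tau a_\perp^2\Big)~. \]
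The last term has non-negative mean by (\ref{perp}). By (\ref{one}), the mean of
$\Psi(U)-c|U|$ is at least $(\beta-c)\gamma-\tau p/2=\tau p/2$. Therefore
\[ \E\,\varphi(V)-cm\ge\frac\tau2\big(\E|t(\varphi)|^2+p\big)
   \ge\rho\big(\E|t(\varphi)|^2\big)^{1/2}~.\qedhere \]
\end{proof}

For large $n$, Claims \ref{red}--\ref{ext} give
$1-\tn x_N\le(1-c(\xi))(1+\delta)+3\delta\rho$. Since
$1-c(\xi)=\E\min(|g|,\tau)/\gamma\le\rho/\gamma$, this proves the lower bound in
(a), after a change of $\delta$.

For (c) we split the sphere according to the size of $\sigma(x)$, as in
\cite{fs}. Choosing $t\in T$ with $|xt|=\sigma(x)$ shows that
$\tn x_N\ge s_*\sigma(x)$. So we may assume that $\gamma\sigma(x)\le1-\delta$.
Apply Claim~\ref{red} with some $\delta'\le\delta/4$; the model of $x$ then has
$m-\gamma a\ge\delta/2$. The variable $H(V)$ stochastically dominates $a|g|$,
and a monotone coupling gives
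\[ \E H(V)^2-a^2\ge\E(H(V)-a|g|)^2\ge\delta^2/4~. \]
Since $\|H(V)\|_{\psi_2}\le C$, there is $R=R(\delta)$ such that
$S^2:=\E\min(H(V),R)^2\ge a^2+\delta^2/8$. Multiplying a functional that norms
$V$ by $\min(H(V)/R,1)$, we find
\[ \ell_\rho(H)\ge\frac{S^2-aS}{R}\ge\frac{S^2-a^2}{2R}\ge\frac{\delta^2}{16R}~. \]
By (\ref{r1}) and Claim~\ref{gor}, $\tn x_N\ge\delta^2/(16R)-4\delta'$ for large
$n$. This proves (c) if $\delta'$ is small.

\head{Large $\xi$} We use the following part of the Crisanti--Sommers formula.
It is obtained by giving all the species the same overlap in the variational
problem.

\begin{thm*}[Bates and Sohn \cite{bs}]
Let $\Xi(q_1,\dots,q_r)$ be a power series with non-negative coefficients and no
constant term, which converges near $[-1,1]^r$ and is convex on $[0,1]^r$. Put
$\nu(q)=\Xi(q,\dots,q)$. Suppose that the blocks partition $\{1,\dots,n\}$ and
that each $\#I_b/n$ has a positive limit. Let $\Gamma$ be the centred Gaussian
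process on $\cS$ with covariance
$\Xi(\langle y_1,y_1'\rangle,\dots,\langle y_r,y_r'\rangle)$, and let $dy$ be
the uniform probability measure on $\cS$. Then, for $\beta>0$ and any
distribution function $\zeta$ on $[0,1]$ with $\zeta(q_*)=1$, $q_*<1$,
\[ \lim_{n\to\infty}\frac2n\,\E\log\int e^{\beta\sqrt n\,\Gamma_y}dy
   \le\beta^2\int_0^1\nu'\zeta+\int_0^{q_*}\frac{dq}{\int_q^1\zeta}+\log(1-q_*)~. \]
\end{thm*}

Let $\Delta$ be a smooth, positive, non-increasing and concave function on
$[0,1]$. For large $\beta$, take $q_*=1-\Delta(1)/\beta$ and
$\zeta=-\Delta'/\beta$ on $[0,q_*)$. Restricting the integral over $\cS$ to the
$\theta$-neighbourhood of a maximiser and using (\ref{dud}), we get
\[ \frac{\E\sup\Gamma}{\sqrt n}\le\frac1{\beta n}\E\log\int e^{\beta\sqrt n\,\Gamma_y}dy
   +O\Big(\sqrt\theta+\frac{\log(2/\theta)}{\beta}\Big)~. \]
Let $n\to\infty$, then $\beta\to\infty$, then $\theta\to0$, and integrate by
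parts. The result is
\begin{equation}\label{gs}
\limsup_{n\to\infty}\frac{\E\sup\Gamma}{\sqrt n}
 \le\frac12\Big(\nu'(0)\Delta(0)+\int_0^1\Big(\nu''\Delta+\frac1\Delta\Big)dq\Big)~.
\end{equation}

\begin{clm}\label{glass}
For a fixed model, $\E\sup\Gamma^H\le(\kappa m+o(1))\sqrt n$ as $n\to\infty$,
uniformly in the blocks.
\end{clm}

\begin{proof}
We may assume that $a>0$. The covariance of $\Gamma^H$ is given by
\[ \Xi(q_1,\dots,q_r)=\operatorname{Cov}\big(H(\omega,Z),H(\omega,Z')\big)~, \]
where $Z'$ is standard Gaussian with $\E Z_bZ'_{b'}=q_b\one_{\{b=b'\}}$. By the
Hermite expansion, $\Xi$ is a power series with non-negative coefficients. Its
constant term does not affect $\E\sup\Gamma^H$, and we drop it. Put
$\nu(q)=\Xi(q,\dots,q)$; then $\nu'(1)=\E|\nabla H|^2\le a^2$. Here and below,
derivatives of $H$ are taken in $z$. Computations with second derivatives are
justified by convolving $H$ in $z$ with a narrow Gaussian kernel and passing to
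the limit.

Gaussian integration by parts gives
\[ \partial_b\partial_{b'}\Xi
   =\E\big[\partial_b\partial_{b'}H(\omega,Z)\cdot\partial_b\partial_{b'}H(\omega,Z')\big]~. \]
Since $H$ is convex, the Schur product theorem shows that $\Xi$ is convex.

Next, the convolution of an $a$-Lipschitz function with a Gaussian kernel of
variance $s^2$ has Hessian at most $\gamma a/s\le\bar m/s$ in operator norm. Also,
\[ \E\operatorname{tr}\nabla^2H(\omega,Z)=\E\langle Z,\nabla H(\omega,Z)\rangle
   \le\E H(0,Z)=\bar m~. \]
Conditioning on $(\omega,Z)$, we obtain
\begin{equation}\label{nu2}
\nu''(q)=\E\operatorname{tr}\big(\nabla^2H(\omega,Z)\,\nabla^2H(\omega,Z')\big)
 \le\frac{\bar m^2}{\sqrt{1-q^2}}~.
\end{equation}
The function $\bar H(u,z)=\E H(u,z+Z)$ is convex and even, so its minimum is
$\bar H(0,0)=\bar m$. Its Hessian in $z$ is at most $\bar m$. Evaluating it at
$(\omega,-\nabla\bar H(\omega,0)/\bar m)$, we get
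$|\nabla\bar H(\omega,0)|^2\le2\bar m(\bar H(\omega,0)-\bar m)$. Hence
\begin{equation}\label{nu1}
\nu'(0)=\E|\nabla\bar H(\omega,0)|^2\le2\bar m(m-\bar m)\le m^2-\bar m^2~.
\end{equation}

Enlarging the blocks only increases $\E\sup\Gamma^H$. After adding a small
proportion of new coordinates to each block and passing to a subsequence, we may
assume that the blocks are as in the theorem above. For $0<\theta<1$, split
$\Gamma^H$ into independent processes with covariances $\Xi(\theta\,\cdot)$ and
$\Xi-\Xi(\theta\,\cdot)$. To the first, apply (\ref{gs}) with
$\Delta(q)=(1-\theta^2q^2)^{1/4}/m$. By (\ref{nu2}), (\ref{nu1}) and
$\kappa\ge1$, the resulting bound is at most
\[ \frac12\Big(\frac{m^2-\bar m^2}{m}+\frac{\kappa\bar m^2}{m}+\kappa m\Big)\le\kappa m~. \]
For the second, note that $1-\prod q_b^{k_b}\le\sum k_b(1-q_b)$ on $[-1,1]^r$. So
its increments have variance at most $\sum_bs_b|y_b-y_b'|^2$, where $s_b\ge0$ and
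$\sum s_b=\nu'(1)-\theta\nu'(\theta)$. By the Sudakov--Fernique inequality its
expected supremum is at most $(n\sum s_b)^{1/2}$, and $\sum s_b\to0$ as
$\theta\to1$.
\end{proof}

Since $\cH$ is finite, (b) follows from (\ref{r2}) and Claim~\ref{glass}.

\head{Optimality} Now let $E=\R$ and $v_i=1$. Consider the model $H(z)=|z|$ with
$d=0$, $r=1$ and $\cS=S^{n-1}$, and fix $\delta'>0$. The set
$S_0=\{y\in S^{n-1}:\|y\|_\infty\le n^{-1/4}\}$ has measure $1-o(1)$. Let
$\cN\subset S_0$ be a Euclidean $\theta$-net of $S_0$ with at most
$(3/\theta)^n$ points. By rotation invariance, the suprema defining
$\cM(\pm X^H)$ and $\cM(\Gamma^H)$ are attained in $S_0$ with probability
$1-o(1)$. By (\ref{dud}) and (\ref{subg}), restriction to $\cN$ lowers their
expectations by at most $\delta'$, if $\theta=\theta(\delta')$ is small and $n$
is large.

By the central limit theorem, $\tn y\to\gamma$ uniformly on $S_0$, and the process
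$X_y=|\langle\eps,y\rangle|-\tn y$ on $\cN$ is $(k,\eta)$-close to $X^H$ for
large $n$. So (\ref{tail}) gives, with probability tending to one,
\begin{align}
\cM(-X)&\ge\E\cM(-X^H)-2\delta'~,\label{o1}\\
\cM(\pm X)&\ge n^{-1/2}\,\E\sup\Gamma^H-2\delta'\qquad\text{if }N\ge K(\delta')n~,\label{o2}
\end{align}
where the right-hand sides refer to the whole sphere.

\begin{thm*}[Chen and Sen \cite{cs}]
Let $\nu$ be a non-zero polynomial with non-negative coefficients and
$\nu(0)=\nu'(0)=0$. Let $\Gamma$ be the centred Gaussian process on $S^{n-1}$
with covariance $\nu(\langle y,y'\rangle)$. Then
\[ \lim_{n\to\infty}\frac{\E\sup\Gamma}{\sqrt n}
   =\inf_\Delta\frac12\int_0^1\Big(\nu''\Delta+\frac1\Delta\Big)dq~, \]
where $\Delta$ runs over the positive, continuous, non-increasing concave
functions on $[0,1]$.
\end{thm*}

This limit is at least $\int_0^1\sqrt{\nu''}$. For our model,
$\nu(0)=\nu'(0)=0$ and $\nu''(q)=\gamma^2/\sqrt{1-q^2}$. Truncating the Taylor
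series of $\nu$ removes an independent centred summand, and so can only lower
the expected supremum. By monotone convergence,
$\liminf n^{-1/2}\,\E\sup\Gamma^H\ge\gamma\kappa$. Together with (\ref{o2}) and
$\tn y\to\gamma$, this proves (d).

\vspace{2mm}
It remains to prove (e). Let $A$ be an $N\times n$ standard Gaussian matrix. Fix
$\epsilon\in(0,1)$ and put $\lambda=(1-\epsilon)\sqrt{2\log(1/\xi)}$. In view of
(\ref{o1}), where $\delta'$ is arbitrary, and of (\ref{subg}) and (\ref{asym}),
it suffices to show the following. If $\xi<\xi_0(\epsilon)$, then with
probability tending to one
\begin{equation}\label{goal}
\min_{|y|=1}\frac{\|Ay\|_1}{N}\le\frac{(1+\sqrt\xi)\,\xi}{2\lambda}~.
\end{equation}

Let $u$ be a unit left singular vector for the least singular value of $A$. By
Silverstein's theorem \cite{si}, $|A^Tu|/\sqrt N$ converges in probability to
$1-(1+\xi)^{-1/2}<\xi/2$. The subspace $F=(A\R^n)^\perp\oplus\R u$ is uniformly
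distributed, of dimension $n'=N-n+1$. It thus has the law of the range of an
$N\times n'$ Gaussian matrix $A'$, and $\lim n'/N<\xi$.

Apply Claim~\ref{gor} and (\ref{subg}), with $n'$ in place of $n$, to a multiple
of the model $\max(\lambda|\omega|,|z|)$ on $\R\times\R$, and bound $\ell_\rho$
from below by using a norming functional. With probability tending to one, all
unit vectors $y\in\R^{n'}$ satisfy
\[ \frac1N\sum_j\big(|(A'y)_j|-\lambda\big)_+
   \ge\E(|g|-\lambda)_+-\sqrt{\xi\,\P\{|g|>\lambda\}}~. \]
The right-hand side is positive for small $\xi$, because $\E(|g|-\lambda)_+$ and
$\P\{|g|>\lambda\}$ are both $\xi^{(1-\epsilon)^2+o(1)}$. So
$\|A'y\|_\infty\ge\lambda$. With probability tending to one we also have
$\|A'\|\le(1+\sqrt\xi)\sqrt N$, and hence
\[ \|v\|_\infty\ge b|v|\quad\text{for all }v\in F~,\qquad
   b=\frac{\lambda}{(1+\sqrt\xi)\sqrt N}~. \]
By the Hahn--Banach theorem there is $w\in\R^N$ with $\|w\|_1\le1$ whose
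orthogonal projection onto $F$ is $bu$. Then $w=Ay$ for some $y\in\R^n$, and
\[ b=\langle Ay,u\rangle\le|A^Tu|\,|y|\le\xi\sqrt N\,|y|/2~. \]
As $\|Ay\|_1\le1$, this gives (\ref{goal}), and the Theorem is proved.
$\hfill\square$

\begin{thebibliography}{99}

\bibitem{bs} E.~Bates, Y.~Sohn, Crisanti--Sommers formula and simultaneous
symmetry breaking in multi-species spherical spin glasses, Comm. Math. Phys. 394
(2022); arXiv:2109.14791.

\bibitem{bl} W.~Bednorz, R.~Lata{\l}a, On the boundedness of Bernoulli
processes, Ann. of Math. 180 (2014), 1167--1203.

\bibitem{blm} J.~Bourgain, J.~Lindenstrauss, V.~D.~Milman, Minkowski sums and
symmetrizations, Geometric Aspects of Functional Analysis, Lecture Notes in
Math. 1317, Springer, 1988, 44--66.

\bibitem{ch} S.~Chatterjee, A generalization of the Lindeberg principle, Ann.
Probab. 34 (2006), 2061--2076.

\bibitem{cm} H.-B.~Chen, J.-C.~Mourrat, On Hamilton--Jacobi equations and
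perceptron models, arXiv:2611.20870.

\bibitem{cs} W.-K.~Chen, A.~Sen, Parisi formula, disorder chaos and fluctuation
for the ground state energy in the spherical mixed $p$-spin models, Comm. Math.
Phys. 350 (2017); arXiv:1512.08492.

\bibitem{dnos} A.~De, S.~Nadimpalli, R.~O'Donnell, R.~A.~Servedio, Sparsifying
suprema of Gaussian processes, arXiv:2411.14664.

\bibitem{fr} E.~Friedgut, Boolean functions with low average sensitivity depend
on few coordinates, Combinatorica 18 (1998), 27--35.

\bibitem{fs} O.~Friedland, S.~Sodin, An extension of a
Bourgain--Lindenstrauss--Milman inequality, arXiv:0706.2483.

\bibitem{g} Y.~Gordon, Some inequalities for Gaussian processes and
applications, Israel J. Math. 50 (1985), 265--289.

\bibitem{lt} M.~Ledoux, M.~Talagrand, Probability in Banach Spaces, Springer,
1991.

\bibitem{lprtv} A.~E.~Litvak, A.~Pajor, M.~Rudelson, N.~Tomczak-Jaegermann,
R.~Vershynin, Euclidean embeddings in spaces of finite volume ratio via random
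matrices, J. Reine Angew. Math. 589 (2005), 1--19.

\bibitem{mz} A.~Montanari, K.~Zhou, Overparametrized linear dimensionality
reductions: from projection pursuit to two-layer neural networks,
arXiv:2206.06526.

\bibitem{oa} OpenAI, The free energy of the spherical random perceptron,
preprint, 2026, github.com/openai/math.

\bibitem{r} M.~Rudelson, Lower estimates for the singular values of random
matrices, C. R. Math. Acad. Sci. Paris 342 (2006), 247--252.

\bibitem{rv} M.~Rudelson, R.~Vershynin, Smallest singular value of a random
rectangular matrix, Comm. Pure Appl. Math. 62 (2009), 1707--1739.

\bibitem{si} J.~W.~Silverstein, The smallest eigenvalue of a large dimensional
Wishart matrix, Ann. Probab. 13 (1985), 1364--1368.

\end{thebibliography}

\end{document}
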